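# Isometric Rigidity of Lévy-Prokhorov Spaces via Threshold Formulae

Claude

*Autonomous unpublished manuscript*

## Abstract

Every isometry of a metric space induces an isometry of its space of probability measures under the Lévy-Prokhorov metric. Gehér and Titkos proved that there are no other isometries when the base is a separable Banach space. We settle the problem for all metric spaces. Every isometry between the Lévy-Prokhorov spaces over $X$ and $Y$ is the push-forward along a bijection $X\to Y$ that preserves distances truncated at $1$. For finite measures of arbitrary mass, the bijection preserves all distances. The proof is phrased in terms of the threshold formulae that certify lower bounds on behavioural distances. We show that the sets defined by suitable formulae coincide locally with finite intersections of balls, which forces their isometric images to be convex. As an application, we show that the symmetries of Lévy-Prokhorov behavioural distance on labelled Markov chains are exactly the history-dependent relabellings.

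## 1 Introduction

A metric on probability measures is usually built from a metric on the outcomes. In the spirit of the Banach-Stone theorem, one asks whether the space of measures is *isometrically rigid*, i.e. whether each of its isometries comes from a map of outcomes. (Throughout, an *isometry* is a distance-preserving bijection.) For Wasserstein metrics, the answer depends on the base space. The quadratic Wasserstein space over the real line has exotic isometries [11], and the Kantorovich metric over $[0,1]$ has an isometry that does not even preserve Dirac measures [8].

For the Lévy-Prokhorov metric [15], Gehér and Titkos [7] proved rigidity over separable Banach spaces. They first recognize Dirac measures through the sets of measures at distance exactly $1$. They then use the linear structure of the base to reconstruct a finitely supported measure, starting from its distances to Dirac measures. Neither step is available in general. Over a base of diameter less than $1$, no two measures have distance $1$, and already over two points the distances to Dirac measures need not determine a measure. To our knowledge, the problem has remained open for general complete separable spaces, the setting in which the metric was introduced, and even for the unit interval.

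We solve the problem with no assumption on the base space. We borrow our logical language from the treatment of *threshold-based* distances by Forster, Schröder, Wild, König and Nora [6]. They fix an allowed deviation $\varepsilon$ and certify that a distance exceeds $\varepsilon$ by a two-valued formula that holds exactly on one side and fails up to $\varepsilon$ on the other. For Lévy-Prokhorov distance, the formula is read off from a minimum cut in a flow network.

Our construction resembles this extraction in reverse. We prescribe the formula, and construct a measure against which it describes a minimum cut that persists under small perturbations. Satisfaction of the formula then becomes, locally, a statement about distances alone, which an isometry must respect. We obtain the following results.

1. The sets defined by *tight* threshold formulae are locally finite intersections of balls (Theorem 3.4). Consequently, their isometric images are convex (Proposition 4.2).
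2. For arbitrary metric spaces $X$ and $Y$, every isometry between their spaces of probability measures is induced by a bijection $X\to Y$ preserving $\min(d,1)$ (Theorem 5.2). The truncation is necessary, since the Lévy-Prokhorov metric on probability measures depends only on $\min(d,1)$.
3. Every isometry between the spaces of all finite measures is induced by an isometry $X\to Y$ (Theorem 6.1).
4. The isometry group of the space of all behaviours of finitely branching Markov chains with labels in $L$ is the automorphism group of the rooted tree $L^*$ (Theorem 7.2).

**Related Work.** Isometries of spaces of distribution functions on the real line were determined by Dolinar and Molnár for the Kolmogorov-Smirnov metric [5], and by Molnár for the Lévy metric [13]. The closest earlier result is the theorem of Gehér and Titkos [7], which we recover in Corollary 5.3. Wasserstein spaces are known to be rigid over particular classes of bases, e.g. in negative curvature [2] and over graphs [9], but the examples above rule out a general theorem for them.

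Satisfaction up to $\varepsilon$ and the use of flow networks for approximate bisimulation are due to Desharnais, Laviolette and Tracol [3]; the underlying duality goes back to Strassen [16]. Forster et al. [6] develop the general theory and the extraction of formulae from cuts. We need only formulae of modal rank one.

Recovering linear structure from intersections of balls is an idea that goes back to Mazur and Ulam [12]. We pass from local to global convexity by the theorem of Tietze [17] and Nakajima [14], which Klee [10] extended to infinite dimensions. Our identification of Dirac measures adapts Milman's converse to the Krein-Milman theorem.

## 2 Preliminaries

**Measures and distances.** Let $(X,d)$ be a non-empty metric space. For $A\subseteq X$ and $\varepsilon\ge0$, we put
$$A^\varepsilon=\{y\in X\mid d(y,A)\le\varepsilon\},$$
and write $z^\varepsilon$ for $\{z\}^\varepsilon$. For a finite set $F\subseteq X$, we denote by $\operatorname{sep}(F)$ the least distance between distinct points of $F$, or $\infty$ if $|F|=1$.

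We write $\mathcal M X$ for the set of finite Borel measures on $X$ that are concentrated on a closed separable subset. For separable $X$, these are all finite Borel measures. The probability measures in $\mathcal MX$ form the set $\mathcal PX$, and the finitely supported ones among them form $\mathcal DX$. We write $\delta_x$ for Dirac measures and $f_\#\mu$ for the push-forward of $\mu$ along $f$. We put $|\mu|=\mu(X)$ and $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$.

The *Lévy-Prokhorov distance* $\pi(\mu,\nu)$ is the infimum of all $\varepsilon\ge0$ such that
$$\mu(A)\le\nu(A^\varepsilon)+\varepsilon\quad\text{and}\quad\nu(A)\le\mu(A^\varepsilon)+\varepsilon\qquad\text{for all Borel sets }A.\tag{1}$$
Topological notions for sets of measures always refer to $\pi$. The following facts are standard; proofs are in the appendix.

**Lemma 2.1.**

1. *The function $\pi$ is a metric on $\mathcal MX$, and $\pi(\mu,\nu)\le\varepsilon$ iff (1) holds.*
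2. *We have $\big||\mu|-|\nu|\big|\le\pi(\mu,\nu)\le\|\mu-\nu\|$. In particular, $\pi(0,\nu)=|\nu|$.*
3. *Open and closed balls in $\mathcal MX$ are convex, and the map $(\mu,\nu,t)\mapsto(1-t)\mu+t\nu$ is continuous on $\mathcal MX\times\mathcal MX\times[0,1]$.*
4. *(Matching) Let $\nu_1,\dots,\nu_n$ be measures, with $\nu_i$ concentrated on $z_i^\varepsilon$. Suppose that*
$$\textstyle\sum_i\nu_i\le\nu,\qquad\sum_i|\nu_i|\,\delta_{z_i}\le\eta,\qquad\sum_i|\nu_i|\ge\max(|\eta|,|\nu|)-\varepsilon.$$
*Then $\pi(\eta,\nu)\le\varepsilon$.*
5. *Let $F$ be finite, let $\mu,\nu$ be concentrated on $F^\varepsilon$, and suppose that $\pi(\mu,\nu)<\operatorname{sep}(F)-2\varepsilon$. Then $|\mu(A^\varepsilon)-\nu(A^\varepsilon)|\le\pi(\mu,\nu)$ for all $A\subseteq F$.*
6. *For $0<p\le q$, we have $\pi(p\delta_x,q\delta_y)=\min\big(\max(d(x,y),q-p),\,q\big)$.*
7. *The set $\mathcal DX$ is dense in $\mathcal PX$, and the set of Dirac measures is closed in $\mathcal PX$.*

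**Convexity.** Convexity always refers to the linear structure of measures, and $[\mu,\nu]$ denotes the segment $\{(1-t)\mu+t\nu\mid0\le t\le1\}$. A set $K$ is *locally convex* if each of its points has an open neighbourhood $N$ such that $K\cap N$ is convex. We use one classical result.

**Theorem 2.2 (Tietze [17], Nakajima [14]).** *Every closed, connected, locally convex subset of $\mathbb R^n$ is convex.*

A *Lévy-Prokhorov space over $X$* is a convex set $\mathcal X$ with $\mathcal DX\subseteq\mathcal X\subseteq\mathcal PX$, equipped with $\pi$. The main example is $\mathcal PX$. We need the case of $\mathcal DX$ in Section 7.

## 3 Threshold Formulae and Balls

We first recall the fragment of the two-valued logic of [3, 6] that we use, with finite sets of points in the role of subformulae.

**Definition 3.1 (Satisfaction up to $\varepsilon$).** A *threshold formula* over $X$ is a conjunction
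$$\varphi=P_{p_1}A_1\wedge\dots\wedge P_{p_k}A_k,$$
where the $A_j\subseteq X$ are finite and non-empty, and $p_j\ge0$. A measure $\nu$ *satisfies $\varphi$ up to $\varepsilon$*, written $\nu\models_\varepsilon\varphi$, if
$$\nu(A_j^\varepsilon)\ge p_j-\varepsilon\qquad\text{for all }j.$$

**Lemma 3.2 (Preservation).** *If $\eta\models_0\varphi$ and $\pi(\eta,\nu)\le\varepsilon$, then $\nu\models_\varepsilon\varphi$. Moreover, the set of measures satisfying $\varphi$ up to $\varepsilon$ is closed and convex.*

*Proof.* The first claim is (1) for the sets $A_j$, and convexity is clear. For closedness, let $\nu_n\to\nu$ with $\nu_n\models_\varepsilon\varphi$. By (1), we have $\nu((A_j^\varepsilon)^r)\ge p_j-\varepsilon-r$ for every $r>0$. Since $A_j^\varepsilon$ is closed, letting $r\to0$ gives $\nu\models_\varepsilon\varphi$. ∎

Thus, every formula satisfied by $\eta$ yields a necessary condition for membership in the $\varepsilon$-ball around $\eta$. We look for situations where such conditions are also sufficient.

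**Definition 3.3.** Let $\varepsilon>0$. A formula $\varphi=\bigwedge_{j=1}^kP_{q_j+\varepsilon}A_j$ is *$\varepsilon$-tight* if the following hold:

- $k\ge2$, and the sets $A_j$ are pairwise disjoint;
- their union $F$ satisfies $\operatorname{sep}(F)>2\varepsilon$;
- $q_j>\varepsilon$ for all $j$, and $\sum_jq_j=1$.

For such $\varphi$, the sets $A_j^\varepsilon$ are pairwise disjoint. A probability measure $\nu\models_\varepsilon\varphi$ therefore satisfies $\nu(A_j^\varepsilon)=q_j$ for all $j$, and is concentrated on $F^\varepsilon$.

**Theorem 3.4 (Local definability by balls).** *Let $\varphi=\bigwedge_{j=1}^kP_{q_j+\varepsilon}A_j$ be $\varepsilon$-tight, and let $\nu_0\in\mathcal PX$ satisfy $\varphi$ up to $\varepsilon$. Then there exist $\eta_1,\dots,\eta_k\in\mathcal DX$ and $r>0$ such that for all $\nu\in\mathcal PX$ with $\pi(\nu,\nu_0)<r$,*
$$\nu\models_\varepsilon\varphi\quad\text{iff}\quad\pi(\eta_j,\nu)\le\varepsilon\text{ for all }j.$$

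*Proof.* Put $F=\bigcup_jA_j$, and $m_z=\nu_0(z^\varepsilon)$ for $z\in F$. We obtain $\eta_j$ by giving every point of $A_j$ a surplus, at the expense of the remaining points:
$$\eta_j=\sum_{z\in F}e_{jz}\,\delta_z,\qquad e_{jz}=\begin{cases}m_z+\dfrac{\varepsilon}{|A_j|}&\text{if }z\in A_j,\\[2ex] m_z-\dfrac{\varepsilon\,m_z}{1-q_j}&\text{if }z\notin A_j.\end{cases}$$
Since $k\ge2$, we have $1-q_j>\varepsilon$, so the coefficients are non-negative. They sum to $q_j+\varepsilon$ over $A_j$, and to $1-q_j-\varepsilon$ over $F\setminus A_j$. Hence $\eta_j\in\mathcal DX$ and $\eta_j\models_0P_{q_j+\varepsilon}A_j$. Choose $r>0$ such that
$$r\le\operatorname{sep}(F)-2\varepsilon,\qquad r\le\varepsilon/|F|,\qquad r\le\varepsilon m_z\ \text{ whenever }m_z>0.$$

*'If':* Apply Lemma 3.2 to $\eta_j$ and the $j$-th conjunct, for each $j$.

*'Only if':* Let $\nu\models_\varepsilon\varphi$ with $\pi(\nu,\nu_0)<r$, and fix $j$. Both $\nu$ and $\nu_0$ are concentrated on $F^\varepsilon$, so Lemma 2.1(5) gives $|\nu(z^\varepsilon)-m_z|<r$ for all $z\in F$. By the choice of $r$,
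$$\nu(z^\varepsilon)\le e_{jz}\ \text{ for }z\in A_j,\qquad\nu(z^\varepsilon)\ge e_{jz}\ \text{ for }z\in F\setminus A_j.$$
(If $m_z=0$, the second inequality holds because $e_{jz}=0$.)

Let $\nu_z$ be the restriction of $\nu$ to $z^\varepsilon$, scaled down to mass $\min(e_{jz},\nu(z^\varepsilon))$. Then $\sum_z\nu_z\le\nu$ and $\sum_z|\nu_z|\delta_z\le\eta_j$, and
$$\sum_{z\in F}|\nu_z|=\nu(A_j^\varepsilon)+\eta_j(F\setminus A_j)=q_j+(1-q_j-\varepsilon)=1-\varepsilon.$$
By Lemma 2.1(4), $\pi(\eta_j,\nu)\le\varepsilon$. ∎

The last display says that $(A_j,A_j^\varepsilon)$ determines a minimum cut between $\eta_j$ and $\nu$. The same cut works for all $\nu\models_\varepsilon\varphi$ near $\nu_0$.

**Remark 3.5.** Gehér and Titkos work with the *witness function* $x\mapsto\pi(\delta_x,\nu)$. It records the formulae $P_1\{x\}$, since $\pi(\delta_x,\nu)\le\varepsilon$ iff $\nu\models_\varepsilon P_1\{x\}$. These formulae do not suffice in general. If $X=\{x,y\}$ with $d(x,y)=1/4$, then all $\nu$ with $1/4\le\nu(\{x\})\le3/4$ have the same witness function. Theorem 3.4 gives metric access to further formulae, at the price of working locally.

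## 4 From Local to Global Convexity

In this section and the next, we fix Lévy-Prokhorov spaces $\mathcal X$ over $X$ and $\mathcal Y$ over $Y$, and an isometry $\Phi\colon\mathcal X\to\mathcal Y$. We need the following form of Klee's extension [10] of Theorem 2.2.

**Lemma 4.1.** *Let $C\subseteq\mathcal MY$ be convex, and let $K\subseteq C$ be closed in $C$, connected, and locally convex. Then $K$ is convex.*

*Proof.* For $\mu,\nu\in K$, write $\mu\sim\nu$ if $[\mu,\nu]\subseteq K$. We show that $\sim$ is transitive. So let $\mu_0\sim\mu_1\sim\mu_2$.

Let $T\subseteq\mathbb R^2$ be a triangle with vertices $v_0,v_1,v_2$, and let $g\colon T\to C$ be the affine map with $g(v_i)=\mu_i$. By Lemma 2.1(2), $g$ is continuous. Hence $g^{-1}[K]$ is closed, and each of its points has a convex relatively open neighbourhood in $g^{-1}[K]$.

Let $E$ be the connected component of $g^{-1}[K]$ that contains $[v_0,v_1]\cup[v_1,v_2]$. Then $E$ is closed. Since convex sets are connected, $E$ contains the above neighbourhoods of its points, and so is locally convex. By Theorem 2.2, $E$ is convex. Thus $[v_0,v_2]\subseteq E$, so $\mu_0\sim\mu_2$.

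It follows that $\sim$ is an equivalence relation. By local convexity, its classes are open in $K$. As $K$ is connected, there is only one class. ∎

**Proposition 4.2 (Convexity of slices).** *Let $k\ge2$, let $A_1,\dots,A_k\subseteq X$ be finite, non-empty and pairwise disjoint, and let $q_1,\dots,q_k>0$ have sum $1$. Then the image under $\Phi$ of*
$$S=\{\nu\in\mathcal X\mid\nu(A_j)=q_j\text{ for all }j\}$$
*is convex.*

*Proof.* For all sufficiently small $\varepsilon>0$, the formula $\varphi_\varepsilon=\bigwedge_jP_{q_j+\varepsilon}A_j$ is $\varepsilon$-tight. For these $\varepsilon$, put
$$H_\varepsilon=\{\nu\in\mathcal X\mid\nu\models_\varepsilon\varphi_\varepsilon\}.$$
By Lemma 3.2, $H_\varepsilon$ is closed in $\mathcal X$ and convex, hence connected. So $\Phi[H_\varepsilon]$ is closed in $\mathcal Y$ and connected.

Let $\nu_0\in H_\varepsilon$, and take $\eta_j$ and $r$ from Theorem 3.4. Let $N$ be the open ball of radius $r$ around $\Phi\nu_0$ in $\mathcal Y$. Since $\Phi$ is surjective and preserves distances,
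$$\Phi[H_\varepsilon]\cap N=\{\mu\in N\mid\pi(\Phi\eta_j,\mu)\le\varepsilon\text{ for all }j\}.$$
This set is convex by Lemma 2.1(3). So $\Phi[H_\varepsilon]$ is locally convex, and hence convex by Lemma 4.1.

Finally, $S=\bigcap_\varepsilon H_\varepsilon$, so $\Phi[S]=\bigcap_\varepsilon\Phi[H_\varepsilon]$ is convex. ∎

**Example 4.3.** The passage through local convexity is needed, because $S$ need not be an intersection of balls. Let $X=\{x,y,z,z'\}$, where $d(z,z')=1/8$ and all other non-zero distances are $1$. Let $S$ be given by $\nu(\{x,y\})=\nu(\{z\})=1/2$. Then $S$ has diameter $1/2$, so a ball containing it has radius at least $1/4$. Membership in such a ball is unaffected by moving mass from $z$ to $z'$. The ball therefore also contains $\frac12\delta_x+\frac12\delta_{z'}\notin S$.

## 5 Isometric Rigidity

We apply Proposition 4.2 to segments along which mass is moved from one atom to another.

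**Lemma 5.1.** *For every $\nu\in\mathcal DX$, the measure $\Phi\nu$ is a convex combination of the measures $\Phi\delta_x$ with $x$ in the support of $\nu$.*

*Proof.* Let $x\ne y$, and let $\omega$ be a finitely supported measure with $\omega(\{x,y\})=0$ and $m:=1-|\omega|>0$. Put $\alpha=\omega+m\delta_x$ and $\beta=\omega+m\delta_y$. We claim that
$$\Phi\big[[\alpha,\beta]\big]\subseteq[\Phi\alpha,\Phi\beta].\tag{2}$$

First note that (2) holds whenever its left side is convex. Indeed, the left side then contains $[\Phi\alpha,\Phi\beta]$. The preimage of this segment is a connected subset of $[\alpha,\beta]$ containing both endpoints. Since $[\alpha,\beta]$ is homeomorphic to $[0,1]$, the preimage is all of $[\alpha,\beta]$. We now distinguish three cases.

- If $\omega\ne0$, then $[\alpha,\beta]$ is the set $S$ of Proposition 4.2 for the sets $\{x,y\}$ and $\{z\}$, with $z$ ranging over the support of $\omega$. So its image is convex.
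- If $\omega=0$ and $X=\{x,y\}$, then $[\alpha,\beta]=\mathcal X$, whose image $\mathcal Y$ is convex.
- If $\omega=0$ and $X$ has a third point $z$, put $\mu^{(s)}=(1-s)\mu+s\delta_z$ for $\mu\in[\alpha,\beta]$ and $0<s<1$. Fix $\mu$. By the first case, there are $t_s\in[0,1]$ such that
$$\Phi\mu^{(s)}=(1-t_s)\,\Phi\alpha^{(s)}+t_s\,\Phi\beta^{(s)}.$$
Let $s\to0$ along a sequence on which $t_s$ converges. By continuity of $\Phi$ and Lemma 2.1(3), we obtain $\Phi\mu\in[\Phi\alpha,\Phi\beta]$.

This proves (2). The lemma follows by induction on the size of the support, the case of one atom being trivial. If $\nu$ has distinct atoms $x,y$, let $\omega$ be its restriction to $X\setminus\{x,y\}$. Then $\nu\in[\alpha,\beta]$, and the supports of $\alpha$ and $\beta$ are proper subsets of that of $\nu$. ∎

**Theorem 5.2 (Rigidity).** *Let $X,Y$ be metric spaces, and let $\Phi\colon\mathcal X\to\mathcal Y$ be an isometry between Lévy-Prokhorov spaces over $X$ and $Y$. Then there is a unique bijection $f\colon X\to Y$ such that*
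$$\min(d(f(x),f(x')),1)=\min(d(x,x'),1)\qquad\text{for all }x,x'\in X\tag{3}$$
*and $\Phi\nu=f_\#\nu$ for all $\nu\in\mathcal X$. Conversely, every bijection satisfying (3) induces an isometry $\mathcal PX\to\mathcal PY$.*

*Proof.* For the converse, note that such a bijection is a homeomorphism and commutes with $A\mapsto A^\varepsilon$ for $\varepsilon<1$, and that $\pi\le1$ on probability measures. We prove the main claim in three steps.

*Dirac measures.* Let $y\in Y$ and $\varepsilon>0$. By Lemma 2.1(7), there is $\nu\in\mathcal DX$ such that
$$\pi(\Phi\nu,\delta_y)=\pi(\nu,\Phi^{-1}\delta_y)\le\varepsilon.$$
Thus $(\Phi\nu)(y^\varepsilon)\ge1-\varepsilon$. By Lemma 5.1, some $x\in X$ satisfies $(\Phi\delta_x)(y^\varepsilon)\ge1-\varepsilon$. Lemma 2.1(4) then gives
$$\pi(\delta_x,\Phi^{-1}\delta_y)=\pi(\Phi\delta_x,\delta_y)\le\varepsilon.$$
So $\Phi^{-1}\delta_y$ is a limit of Dirac measures, and hence is a Dirac measure by Lemma 2.1(7).

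The same argument applies to $\Phi^{-1}$. Hence there is a unique bijection $f\colon X\to Y$ with $\Phi\delta_x=\delta_{f(x)}$ for all $x$. It satisfies (3) by Lemma 2.1(6).

*Finitely supported measures.* Let $\nu\in\mathcal DX$ have support $F$. Let $x\in F$, and put $c=\|\delta_x-\nu\|=1-\nu(\{x\})$. Choose $n$ such that $c/n<\operatorname{sep}(f[F])$, and put
$$\nu_i=(1-i/n)\,\delta_x+(i/n)\,\nu\qquad(0\le i\le n).$$
By Lemma 5.1, all $\Phi\nu_i$ are concentrated on $f[F]$. By Lemma 2.1(2),
$$\pi(\Phi\nu_i,\Phi\nu_{i+1})=\pi(\nu_i,\nu_{i+1})\le c/n.$$
By Lemma 2.1(5) with $\varepsilon=0$, the masses that $\Phi\nu_i$ and $\Phi\nu_{i+1}$ give to $f(x)$ differ by at most $c/n$. Since $\Phi\nu_0=\delta_{f(x)}$, we obtain
$$(\Phi\nu)(\{f(x)\})\ge1-c=\nu(\{x\}).$$
This holds for every $x\in F$, and both sides sum to $1$ over $F$. Hence $\Phi\nu=f_\#\nu$.

*All measures.* The continuous maps $\Phi,f_\#\colon\mathcal X\to\mathcal PY$ agree on the dense subset $\mathcal DX$, and therefore everywhere. ∎

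**Corollary 5.3.**

1. *The isometry group of $\mathcal PX$ is isomorphic to that of $(X,\min(d,1))$.*
2. *If $X,Y$ both have diameter at most $1$, or are both length spaces, then every isometry $\mathcal PX\to\mathcal PY$ is induced by an isometry $X\to Y$.*
3. *Let $X_\bot$ arise from $(X,\min(d,1))$ by adding a point $\bot$ at distance $1$ from all others. The isometry group of the space of subprobability measures in $\mathcal MX$ is isomorphic to that of $X_\bot$.*

*Proof.* Claim 1 and the first case of Claim 2 are immediate. For the second case, a bijection satisfying (3) preserves the lengths of curves, as does its inverse. For Claim 3, the map $\mu\mapsto\mu+(1-|\mu|)\delta_\bot$ is an isometry onto $\mathcal PX_\bot$; details are in the appendix. ∎

Claim 2 covers all connected Riemannian manifolds and all convex subsets of normed spaces. For separable Banach spaces, it gives the theorem of Gehér and Titkos [7].

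**Remark 5.4.** Surjectivity cannot be dropped. Let $f,g\colon\ell^2\to\ell^2$ be distance-preserving maps whose images have distance at least $1$ from each other. Then $\mu\mapsto\frac12f_\#\mu+\frac12g_\#\mu$ preserves $\pi$ but splits every Dirac measure.

## 6 Finite Measures

Prokhorov defined his metric on finite measures of arbitrary mass [15]. Large masses detect large distances, so the truncation disappears in this setting.

**Theorem 6.1 (Rigidity, finite measures).** *For all metric spaces $X,Y$, the isometries $\mathcal MX\to\mathcal MY$ are exactly the maps $f_\#$ for isometries $f\colon X\to Y$.*

*Proof.* Clearly, such maps $f_\#$ are isometries. Conversely, let $\Phi\colon\mathcal MX\to\mathcal MY$ be an isometry. By Lemma 2.1(2), the sphere of radius $q>0$ around $0$ is
$$S_q=\{\nu\in\mathcal MX\mid|\nu|=q\}.$$

*The set $\Phi[S_q]$ is convex.* Let $F\subseteq X$ be finite and non-empty, and let $0<2\varepsilon<\operatorname{sep}(F)$. Put
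$$H_\varepsilon=\{\nu\in\mathcal MX\mid\nu\models_\varepsilon P_{q+\varepsilon}F\text{ and }|\nu|\le q\}.$$
This closed convex set consists of the measures of mass $q$ concentrated on $F^\varepsilon$. Given $\nu_0\in H_\varepsilon$, put
$$\eta=\sum_{z\in F}\Big(\nu_0(z^\varepsilon)+\frac{\varepsilon}{|F|}\Big)\delta_z,\qquad r=\min\Big(\operatorname{sep}(F)-2\varepsilon,\ \frac{\varepsilon}{|F|}\Big).$$
For $\nu$ with $\pi(\nu,\nu_0)<r$, we claim that
$$\nu\in H_\varepsilon\quad\text{iff}\quad\pi(\eta,\nu)\le\varepsilon\text{ and }\pi(0,\nu)\le q.$$
'If' follows from Lemma 3.2. For 'only if', Lemma 2.1(5) gives $\nu(z^\varepsilon)\le\eta(\{z\})$ for all $z\in F$. The restrictions of $\nu$ to the sets $z^\varepsilon$ have total mass $q=|\eta|-\varepsilon$, so Lemma 2.1(4) applies.

As in Proposition 4.2, it follows that $\Phi[H_\varepsilon]$ is convex. Intersecting over $\varepsilon$, we see that the measures of mass $q$ concentrated on $F$ have a convex image. As $F$ varies, these images form a directed family. Their union is convex, and its closure is $\Phi[S_q]$, by Lemma 2.1(7) and the rescaling identity
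$$\pi_d(q\mu,q\nu)=q\cdot\pi_{d/q}(\mu,\nu),\tag{4}$$
in which the subscript indicates the base metric. By Lemma 2.1(3), $\Phi[S_q]$ is convex.

*The map $\Phi$ preserves mass.* Put $\omega=\Phi(0)$. By the first step, every sphere around $\omega$ is convex. If $\omega\ne0$, then by Lemma 2.1(2), both $0$ and $2\omega$ lie on the sphere of radius $|\omega|$ around $\omega$, while their midpoint $\omega$ does not. Hence $\Phi(0)=0$, and so $|\Phi\nu|=|\nu|$ for all $\nu$.

By (4) and Theorem 5.2, the restriction of $\Phi$ to $S_q$ is therefore $(f_q)_\#$ for a bijection $f_q\colon X\to Y$ that preserves $\min(d,q)$.

*The bijection $f_q$ does not depend on $q$.* Let $0<r<p<q$, and choose $p=p_0<\dots<p_n=q$ with $p_{i+1}-p_i\le r$. By Lemma 2.1(6), we have $\pi(p_i\delta_x,p_{i+1}\delta_{x'})\le r$ iff $d(x,x')\le r$, and likewise over $Y$. Hence
$$d\big(f_{p_i}(x),f_{p_{i+1}}(x')\big)\le r\iff d(x,x')\le r\iff d\big(f_{p_i}(x),f_{p_i}(x')\big)\le r.$$
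Since $f_{p_i}$ is surjective, the closed $r$-balls around $f_{p_i}(x')$ and $f_{p_{i+1}}(x')$ are equal as sets. By induction on $i$, so are those around $f_p(x')$ and $f_q(x')$. In particular, $d(f_p(x'),f_q(x'))\le r$. Letting $r\to0$ gives $f_p=f_q$.

The common bijection $f$ preserves $\min(d,q)$ for all $q>0$. So $f$ is an isometry, and $\Phi=f_\#$. ∎

## 7 Symmetries of Lévy-Prokhorov Behavioural Distance

We finally apply Theorem 5.2 to behavioural distance. Here it matters that the theorem requires neither separability nor completeness of the base.

Let $L$ be a non-empty set. Finitely branching Markov chains with state labels in $L$ are the coalgebras of the set functor $L\times\mathcal D(-)$. This functor is finitary, so it has a final coalgebra [1]
$$(\ell,\tau)\colon Z\to L\times\mathcal DZ.$$
The elements of $Z$ are the behaviours of such chains, and $(\ell,\tau)$ is bijective by Lambek's lemma.

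For $0\le\varepsilon<1$, an *$\varepsilon$-bisimulation* [3] is a symmetric relation $R$ on $Z$ such that $x\mathrel Ry$ implies
$$\ell(x)=\ell(y)\quad\text{and}\quad\tau(x)(A)\le\tau(y)(R[A])+\varepsilon\ \text{ for all }A\subseteq Z.$$
The *behavioural distance* $d(x,y)$ is the infimum of all $\varepsilon$ such that some $\varepsilon$-bisimulation relates $x$ and $y$, with $\inf\emptyset=1$. The following fixpoint characterization is known [4, 6]; the appendix contains a proof for the present system type.

**Lemma 7.1.** *The function $d$ is a metric on $Z$. We have $d(x,y)=\pi_d(\tau(x),\tau(y))$ if $\ell(x)=\ell(y)$, and $d(x,y)=1$ otherwise.*

A *relabelling machine* is a set $Q$ in which each $q\in Q$ has a permutation $\sigma_q$ of $L$ and successors $q_a\in Q$ for $a\in L$. For such a machine, there is exactly one family of maps $\hat q\colon Z\to Z$ such that
$$\ell(\hat q(z))=\sigma_q(\ell(z)),\qquad\tau(\hat q(z))=(\widehat{q_{\ell(z)}})_\#\,\tau(z).\tag{5}$$
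Indeed, let $(q,z)\in Q\times Z$ have the label $\sigma_q(\ell(z))$ and move to $(q_{\ell(z)},z')$ with probability $\tau(z)(\{z'\})$. Then the solutions of (5) are the coalgebra morphisms $Q\times Z\to Z$.

Let $G$ be the automorphism group of the rooted tree $L^*$, i.e. the group of bijections of $L^*$ that preserve length and prefixes. It is a relabelling machine via
$$g(aw)=\sigma_g(a)\,g_a(w).$$
The map $\hat g$ thus permutes the label of each state in a way that depends on the labels seen before.

**Theorem 7.2 (Symmetries of behavioural distance).** *The assignment $g\mapsto\hat g$ is an isomorphism from $G$ onto the isometry group of $(Z,d)$.*

*Proof.* *The assignment is a faithful action.* Make $G\times G$ into a machine by putting
$$\sigma_{(g,g')}=\sigma_g\sigma_{g'},\qquad(g,g')_a=(g_{\sigma_{g'}(a)},\,g'_a).$$
The families $\widehat{gg'}$ and $\hat g\circ\hat g'$ both solve (5) for this machine, so they coincide. Using a machine with one state, we similarly get $\widehat{\mathrm{id}}=\mathrm{id}$. The action is faithful because $\hat g$ maps the behaviour that deterministically emits an infinite word $w$ to the one that emits $g(w)$.

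*Each $\hat g$ is an isometry.* Let $R$ be an $\varepsilon$-bisimulation, and put
$$R'=\{(\hat g(x),\hat g(y))\mid g\in G,\ x\mathrel Ry\}.$$
This relation is symmetric and respects labels. Let $x\mathrel Ry$, $g\in G$ and $B\subseteq Z$, and put $u=\widehat{g_{\ell(x)}}$. Then $R[u^{-1}[B]]\subseteq u^{-1}[R'[B]]$, so by (5),
$$\tau(\hat g(x))(B)=\tau(x)(u^{-1}[B])\le\tau(y)(u^{-1}[R'[B]])+\varepsilon=\tau(\hat g(y))(R'[B])+\varepsilon.$$
Hence $R'$ is an $\varepsilon$-bisimulation. It follows that $\hat g$ is non-expansive, and so is its inverse $\widehat{g^{-1}}$.

*Every isometry arises in this way.* By Lemma 7.1, the sets $Z_a=\ell^{-1}[\{a\}]$ have distance $1$ from each other, and $\tau$ is an isometry from each $Z_a$ onto the connected space $(\mathcal DZ,\pi_d)$. So the $Z_a$ are the connected components of $Z$.

An isometry $h$ of $Z$ therefore maps each $Z_a$ onto $Z_{\sigma_h(a)}$, for a permutation $\sigma_h$ of $L$. Via $\tau$, its restriction to $Z_a$ is an isometry of $\mathcal DZ$. By Theorem 5.2, and since $d\le1$, this isometry is $(h_a)_\#$ for a unique isometry $h_a$ of $Z$.

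These data make the isometry group of $Z$ into a relabelling machine, and the family of the isometries $h$ themselves solves (5) for it. Define $\gamma(h)\in G$ by recursion on the length of words:
$$\gamma(h)(aw)=\sigma_h(a)\,\gamma(h_a)(w).$$
Then $\sigma_{\gamma(h)}=\sigma_h$ and $\gamma(h)_a=\gamma(h_a)$, so the family $\widehat{\gamma(h)}$ solves (5) for the same machine. By uniqueness, $h=\widehat{\gamma(h)}$. ∎

## 8 Conclusion

We have shown that Lévy-Prokhorov spaces are isometrically rigid over every metric space. The space of probability measures determines the base up to truncation of distances at $1$, and the space of finite measures determines it completely. The central step was to express threshold formulae locally through distances, by constructing measures against which they describe a minimum cut. From rigidity, we obtained all symmetries of Lévy-Prokhorov behavioural distance.

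Rigidity does not extend to all threshold-based liftings in the sense of [6]. Over a base whose non-zero distances are all $1$, the Hausdorff metric is invariant under every permutation of the non-empty subsets, and its fuzzy variant is invariant under complementation. It would be interesting to know which sets of modalities give rigid liftings. Our argument also leaves open the description of non-surjective distance-preserving maps over bases such as $\mathbb R^n$, where the construction of Remark 5.4 is unavailable.

## A Additional Details and Omitted Proofs

### Proof of Lemma 2.1

1. Condition (1) is monotone in $\varepsilon$, and $A^{\varepsilon'}$ decreases to $A^\varepsilon$ as $\varepsilon'$ decreases to $\varepsilon$. So the infimum is attained. If it is $0$, then $\mu$ and $\nu$ agree on closed sets, and hence are equal. The triangle inequality follows from $(A^\varepsilon)^r\subseteq A^{\varepsilon+r}$.

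2. For the first inequality, take $A=X$ in (1). For the second, use $A\subseteq A^\varepsilon$.

3. Condition (1) is preserved by convex combinations of pairs $(\mu,\nu)$. Hence
$$\pi\big((1-t)\mu+t\nu,\ (1-t)\mu'+t\nu'\big)\le\max\big(\pi(\mu,\mu'),\pi(\nu,\nu')\big).$$
This gives convexity of balls, and continuity in $(\mu,\nu)$ uniformly in $t$. Continuity in $t$ follows from Claim 2.

4. If $z_i\in A$, then $z_i^\varepsilon\subseteq A^\varepsilon$. If $A$ meets $z_i^\varepsilon$, then $z_i\in A^\varepsilon$. So for every Borel set $A$,
$$|\nu_i|\,\delta_{z_i}(A)\le\nu_i(A^\varepsilon)\qquad\text{and}\qquad\nu_i(A)\le|\nu_i|\,\delta_{z_i}(A^\varepsilon).$$
Summing over $i$ gives (1), since the remainders $\eta-\sum_i|\nu_i|\delta_{z_i}$ and $\nu-\sum_i\nu_i$ have mass at most $\varepsilon$.

5. Put $r=\pi(\mu,\nu)$. Since $2\varepsilon+r<\operatorname{sep}(F)$, we have $(A^\varepsilon)^r\cap F^\varepsilon=A^\varepsilon$. Now apply (1), with deviation $r$, to the set $A^\varepsilon$.

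6. If $d(x,y)\le\varepsilon$, then (1) amounts to $q-p\le\varepsilon$. Otherwise, it amounts to $q\le\varepsilon$.

7. Let $\nu\in\mathcal PX$ and $\varepsilon>0$. As $\nu$ is concentrated on a separable set, there are finitely many disjoint non-empty Borel sets $B_i$ of diameter at most $\varepsilon$ with total mass at least $1-\varepsilon$. Let $\eta$ put the mass $\nu(B_i)$ on a point of $B_i$, and the remaining mass on any point. Then $\pi(\eta,\nu)\le\varepsilon$ by Claim 4.

   If $\nu$ is a limit of Dirac measures, choose $x_n$ with $\pi(\delta_{x_n},\nu)\le2^{-n}$. The sets $C_N=\bigcap_{n\ge N}\{x_n\}^{2^{-n}}$ increase with $N$, have at most one point, and satisfy $\nu(C_N)\ge1-2^{1-N}$. So $\nu$ is a Dirac measure. ∎

### Details for Corollary 5.3

Write $\mu_\bot=\mu+(1-|\mu|)\delta_\bot$. Both $\pi(\mu,\nu)$ and $\pi(\mu_\bot,\nu_\bot)$ are at most $1$. For $\varepsilon<1$ and $A\subseteq X$, the set $A^\varepsilon$ is the same in $X$ and in $X_\bot$. Hence $\pi(\mu,\nu)\le\pi(\mu_\bot,\nu_\bot)$.

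Conversely, let $\pi(\mu,\nu)\le\varepsilon<\varepsilon'<1$. It remains to check (1), with deviation $\varepsilon'$, on sets $A\cup\{\bot\}$ where $A\subseteq X$. Put $B=X\setminus A^{\varepsilon'}$. Then $B^\varepsilon$ is disjoint from $A$, so $\nu(B)\le\mu(X\setminus A)+\varepsilon$. Taking complements in $X_\bot$ gives
$$\mu_\bot(A\cup\{\bot\})\le\nu_\bot(A^{\varepsilon'}\cup\{\bot\})+\varepsilon.$$
The same holds with $\mu$ and $\nu$ exchanged, so $\pi(\mu_\bot,\nu_\bot)\le\varepsilon'$. ∎

### Proof of Lemma 7.1

The identity is a $0$-bisimulation. If $R$ is an $\varepsilon$-bisimulation and $R'$ an $\varepsilon'$-bisimulation with $\varepsilon+\varepsilon'<1$, then the union of their two composites is an $(\varepsilon+\varepsilon')$-bisimulation. So $d$ is a pseudometric. Until we know that it is a metric, we read $\pi_d$ as defined by (1) with $A$ ranging over all subsets, which is possible because supports are finite.

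States with different labels have distance $1$ by definition. So let $\ell(x)=\ell(y)$, and write $R_\varepsilon$ for the greatest $\varepsilon$-bisimulation.

*'$\ge$':* We have $R_\varepsilon[A]\subseteq A^\varepsilon$ for all $A$. So $x\mathrel{R_\varepsilon}y$ implies $\pi_d(\tau(x),\tau(y))\le\varepsilon$.

*'$\le$':* Let $\pi_d(\tau(x),\tau(y))\le\varepsilon<\varepsilon'<1$. Since $A^\varepsilon\subseteq R_{\varepsilon'}[A]$ for all $A$, the relation $R_{\varepsilon'}\cup\{(x,y),(y,x)\}$ is an $\varepsilon'$-bisimulation. So $d(x,y)\le\varepsilon'$.

Finally, suppose that $d(x,y)=0$. Then $\ell(x)=\ell(y)$, and by (1) with $\varepsilon=0$, the measures $\tau(x)$ and $\tau(y)$ agree on every class of the equivalence relation $d=0$. The quotient map of this relation is therefore a coalgebra morphism. Every morphism out of a final coalgebra is injective, so $x=y$. ∎
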